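\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\eb}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\Dt}{\partial_t}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Optimal extensions of inertial manifolds]
{The optimal dimension of smooth extensions for inertial manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

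\begin{document}

\begin{abstract}
Kostianko and Zelik proved that the inertial manifold of a semilinear parabolic equation with unbounded spectral gaps lies in a finite-dimensional $C^n$-smooth manifold for every $n$. We find the optimal dimension of such extensions. For every class $C^{n,\eb}$, an extension exists under an explicit finite chain of gap conditions, and matching examples show that the resulting dimension is the least possible, with the exact constants, once the Lipschitz constant of the nonlinearity exceeds the fourth eigenvalue. It follows that unbounded gaps are necessary for extensions of all orders and that $C^\infty$-extensions need not exist. For the one-dimensional Laplacian the optimal dimension is doubly exponential in $n$, and such growth occurs for a reaction-diffusion system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An inertial manifold (IM) reduces the long-time dynamics of a dissipative PDE to a finite system of ODEs, the inertial form (IF), see \cite{FST88,T97,Z14}. What can be done with this system depends on its smoothness, since normal forms, bifurcation analysis and high order numerical schemes all need several derivatives of the vector field. This paper determines how many dimensions these derivatives cost.

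We consider the equation
\begin{equation}\label{eq}
\Dt u+Au=F(u)
\end{equation}
in an infinite-dimensional real Hilbert space $H$. The operator $A$ is self-adjoint and positive with compact inverse, $0<\lambda_1\le\lambda_2\le\cdots$ are its eigenvalues and $e_1,e_2,\dots$ are orthonormal eigenvectors. The map $F:H\to H$ is bounded and $\Lip F\le L$. We write $\bP_N$ for the orthoprojector onto $H_N:=\spann\{e_1,\dots,e_N\}$ and $\bQ_N:=1-\bP_N$. If
\begin{equation}\label{gap}
\lambda_{N+1}-\lambda_N>2L,
\end{equation}
then \eqref{eq} has an IM $\M_N$, the graph of a map $M_N:H_N\to\bQ_NH$, see \cite{M91,R94}. It contains the global attractor $\mathcal A$, which is the union of all complete bounded trajectories. For smooth $F$ the IM is $C^{1,\eb}$ with a small $\eb>0$. The classical condition for $C^{n,\eb}$-smoothness,
\begin{equation}\label{classical}
\lambda_{N+1}-(n+\eb)\lambda_N>(n+1+\eb)L,
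\end{equation}
is hardly ever met by elliptic operators when $n\ge2$, see \cite{CLS92,Z14}.

Kostianko and Zelik \cite{KZ} avoided \eqref{classical} by giving up invariance. Let $N_0$ be the least $N$ satisfying \eqref{gap}. A \emph{$C^{n,\eb}$-extension} of $\M_{N_0}$ is a manifold which contains $\M_{N_0}$ and is the graph of a $C^{n,\eb}$-map $\widetilde M:H_N\to\bQ_NH$, where $N$ satisfies \eqref{gap} and $\widetilde M$ is $C^1_b$-close to $M_N$. The extended IF
\[
\tfrac d{dt}p+Ap=\bP_NF(p+\widetilde M(p)),\qquad p\in H_N,
\]
is then $C^{n,\eb}$-smooth, and $\bP_N\M_{N_0}$ is an invariant manifold for it with the exponential tracking property \cite[Corollary 4.4]{KZ}. The main theorem of \cite{KZ} says that if $F\in C^\infty_b(H,H)$ and
\begin{equation}\label{unb}
\limsup_{N\to\infty}(\lambda_{N+1}-\lambda_N)=\infty,
\end{equation}
then for every $n$ an extension exists with some small $\eb>0$. Its proof spends one gap on each derivative. Niu, Li, Sun and Yang \cite{NLSY} carried the method over to the Burgers equation. For \eqref{eq} with $F\in C_b^{n+1}$, their abstract theorem requires indices $N_1,\dots,N_n$ with
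\begin{equation}\label{old}
\lambda_{N_k+1}-\lambda_{N_k}>(k-1)\lambda_{N_{k-1}}+(k+1)L,\qquad k=1,\dots,n.
\end{equation}
For the one-dimensional Laplacian these constructions give a dimension which is doubly exponential in $n$. It is suggested in \cite[Remark 6.7]{KZ} that this is a defect of the method, that one sufficiently large extra gap might give all $n$ derivatives, and that the optimal growth should be linear. This leaves the following question.

\smallskip
\emph{What is the least dimension of a $C^{n,\eb}$-extension, and what has to be assumed about the spectrum?}
\smallskip

The answer is given by a recursion. Assume that $N_0<\infty$ and fix $\eb\in[0,1]$. For $k=1,2,\dots$, let $N_k=N_k(L,\eb)$ be the least index such that
\begin{equation}\label{chain}
\lambda_{N_k+1}-\lambda_{N_k}>2L+\eb(\lambda_{N_0}+L)+\sum_{j=1}^{k-1}(\lambda_{N_j}+L).
\end{equation}
If there is none, we set $N_k=N_{k+1}=\dots=\infty$. These numbers are non-decreasing in $k$ and in $L$, and $N_k\to\infty$ as $k\to\infty$. For $\eb=0$ we have $N_1=N_0$, and $C^{n,0}$ means $C^n$. The subscript $b$ means that all derivatives of the indicated orders, and the H\"older constant, are globally bounded.

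\begin{theorem}\label{ThA}
Let $n\in\mathbb N$, $\eb\in(0,1]$, $F\in C^{n,\eb}_b(H,H)$, $\Lip F\le L$ and $N:=N_n(L,\eb)<\infty$. Then for every $\eta>0$ there is $\widetilde M\in C_b^{n,\eb}(H_N,\bQ_NH)$ whose graph contains $\M_{N_0}$ and which satisfies $\|\widetilde M-M_N\|_{C^1_b}\le\eta$.
\end{theorem}

The proof applies to any $N_0\le N_1\le\dots\le N_n$ such that $N_0$ satisfies \eqref{gap} and \eqref{chain} holds for $k\le n$. When all these indices coincide, \eqref{chain} becomes \eqref{classical}. For $\eb=0$, condition \eqref{chain} agrees with \cite{KZ} and with \eqref{old} when $k\le2$, and in general it is weaker when $k\ge3$. The second theorem shows that it cannot be weakened further, even if we allow arbitrary embedded submanifolds and ask them to contain only the attractor.

\begin{theorem}\label{ThB}
Let $L'>L\ge\lambda_4$, $N_0<\infty$, $\eb\in[0,1]$ and $N_k=N_k(L,\eb)$. There is $F\in C_b^\infty(H,H)$ with $\Lip F\le L'$ such that the following holds for all $n\in\mathbb N$ simultaneously.

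1) Every $C^{n,\eb}$-submanifold of $H$ which contains $\mathcal A$ has dimension at least $N_n$. If $N_n=\infty$, there is no finite-dimensional one.

2) If \eqref{unb} holds and $N_0\le N<N_n$, then no $C^{n,\eb}$-vector field $V$ on $H_N$ satisfies $V(\bP_Nu)=\bP_N(F(u)-Au)$ for all $u\in\mathcal A$.
\end{theorem}

\begin{corollary}\label{Cor}
Let $L>\lambda_4$, $N_0<\infty$ and $\eb\in[0,1]$, and consider the class of all $F\in C_b^\infty(H,H)$ with $\Lip F\le L$. Let $D_{n,\eb}(L)$ be the supremum over this class of the least dimension of a $C^{n,\eb}$-submanifold containing $\M_{N_0}$. Then
\[
N_n(L-0,\eb)\le D_{n,\eb}(L)\le N_n(L,\eb),
\]
so $D_{n,\eb}(L)=N_n(L,\eb)$ except possibly at the countably many jumps of $N_n(\cdot,\eb)$. Condition \eqref{unb} is necessary and sufficient for every $F$ of the class to have $C^n$-extensions of all finite orders. Finally, for some $F$ of the class, $\M_{N_0}$ lies in no finite-dimensional $C^\infty$-submanifold.
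\end{corollary}

For $\lambda_m=am^2$ we get $N_n\sim2K^{2^n}$ with $K>1$. Thus no general theorem can give the linear growth hoped for in \cite{KZ}. This is not caused by non-local nonlinearities: we construct a one-dimensional reaction-diffusion system whose attractor lies in no $C^n$-manifold of dimension less than $2^{2^n}$, for any $n\ge2$. Our lower bounds do not cover the scalar reaction-diffusion equation.

The plan of proof of Theorem \ref{ThA} is that of \cite{KZ}: construct jets along $\M_{N_0}$ from backward solutions of the equations of variations and apply the Whitney theorem. The new point is that most monomials of a jet are not needed. We keep only those whose factors can be assigned to \emph{different} members of the chain $N_1,\dots,N_n$, so that each $\lambda_{N_j}$ enters the growth rate at most once. Compatibility is checked in polynomial charts similar to the non-stationary normal forms of Guysinsky and Katok \cite{GK98}.

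For Theorem \ref{ThB} we place an iterated function system inside the attractor and study the smooth functions which vanish on one of its orbits. This point of view goes back to Glaeser \cite{G58}, see also \cite{BMP03} and, for self-similar sets, \cite{I03}. The rotation of Fourier modes by a time-periodic nonlinearity is borrowed from Eden, Kalantarov and Zelik \cite{EKZ13}. We use it to create a strong stable connection, which is the first order obstruction studied by Bonatti and Crovisier \cite{BC}.

In \S\ref{s2} we introduce the truncated jets, and in \S\ref{s3} we recall what is needed about IMs. Theorem \ref{ThA} is proved in \S\ref{s4}, except for the compatibility conditions, which occupy \S\ref{s5}. Theorem \ref{ThB} and Corollary \ref{Cor} are proved in \S\ref{s6}, and \S\ref{s7} treats the one-dimensional Laplacian.

\section{Preliminaries I: Truncated jets and the Whitney extension theorem}\label{s2}

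Fix integers $N_1\le\dots\le N_n=N$ and numbers $0<\theta_0\le\theta_1\le\dots\le\theta_n$, and put $\Theta_k:=\theta_1+\dots+\theta_k$. We consider monomials $z^\alpha$ in the variables $z_1,\dots,z_N$. The \emph{level} of $z_i$ is $\ell(i):=\min\{k\ge1: i\le N_k\}$.

\begin{definition}
A \emph{placement} of $z^\alpha$ assigns pairwise different natural numbers, called places, to its $|\alpha|$ factors, so that a factor $z_i$ gets a place $\ge\ell(i)$. Let $\kappa(\alpha)$ be the least $k$ for which there is a placement into $\{1,\dots,k\}$. If $\kappa(\alpha)\le n$, let $\sigma(\alpha)$ be the minimum, over all placements into $\{1,\dots,n\}$, of the sum of $\theta_s$ over the occupied places $s$. We set $\kappa(0)=\sigma(0)=0$.
\end{definition}

This is the parking problem of Konheim and Weiss \cite{KW66}. Only the following facts are needed.

\begin{lemma}\label{Lpark}
1) $|\alpha|\le\kappa(\alpha)\le\kappa(\alpha+\beta)$. If $\kappa(\alpha+\beta)\le n$, then $\sigma(\alpha+\beta)\ge\sigma(\alpha)+\sigma(\beta)$.

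2) If $\kappa(\alpha)\le k\le n$, then $\sigma(\alpha)\le\Theta_k-(k-|\alpha|)\theta_0$. If also $\alpha\ne0$, then $\sigma(\alpha)\ge\theta_{\kappa(\alpha)}$.

3) Let $z^\beta$ be obtained from $z^\alpha$ by replacing each factor $z_i$ by some monomial with $\kappa\ge\ell(i)$. Then $\kappa(\beta)\ge\kappa(\alpha)$, and $\sigma(\beta)\ge\sigma(\alpha)$ if $\kappa(\beta)\le n$.

4) For $0\le j\le k$, a product of $k-j+1$ monomials with $\kappa>j$ has $\kappa>k$.

5) If $\kappa(\alpha)>k$, then for some $j\in\{0,\dots,k\}$ the monomial $z^\alpha$ has at least $k-j+1$ factors of level greater than $j$.
\end{lemma}

\begin{proof}
1) A placement of a product restricts to disjoint placements of the two monomials.

2) A placement into $\{1,\dots,k\}$ leaves $k-|\alpha|$ of these places free, and every placement uses a place $\ge\kappa(\alpha)$.

3) In any placement of $z^\beta$, the monomial substituted for a factor $z_i$ occupies some place $\ge\ell(i)$. These places form a placement of $z^\alpha$.

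4) Any placement of the product uses $k-j+1$ different places greater than $j$.

5) Suppose there is no such $j$. Then $|\alpha|\le k$ and, if the factors are listed by non-increasing level, the $i$th one has level at most $k-i+1$. Giving it the place $k-i+1$ shows that $\kappa(\alpha)\le k$.
\end{proof}

For $0\le k\le n$ the space $I_k:=\spann\{z^\alpha:\kappa(\alpha)>k\}$ is an ideal in $\R[z]$. Let $\A_k:=\R[z]/I_k$. An \emph{$\A_k$-jet} in a Banach space $E$ is an element $Z=\sum_{\kappa(\alpha)\le k}Z_\alpha z^\alpha$ of $E\otimes\A_k$. A $C^k$-map $G$ acts on such jets by
\begin{equation}\label{weil}
G(Z):=\sum_{j=0}^k\frac1{j!}G^{(j)}(Z_0)[Z-Z_0,\dots,Z-Z_0],
\end{equation}
where monomials are multiplied in $\A_k$. This is the Taylor expansion of $z\mapsto G(Z(z))$ modulo $I_k$, that is, the Weil functor of $\A_k$, see \cite{KMS}. It respects compositions of maps. It also commutes with the homomorphisms between the algebras $\A_k$ given by substituting polynomials without constant term for the $z_i$, in particular with the truncations.

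We use the Whitney theorem in the following form, see \cite[Chapter VI, Theorem 4]{Stein}. The extension operator there is linear and explicit, and applies without change to Banach-valued maps.

\begin{theorem}[Whitney]\label{ThW}
Let $K\subset\R^N$ be closed, $\eb\in(0,1]$, and let $J_p$, $p\in K$, be $E$-valued polynomials of degree at most $n$ with uniformly bounded coefficients. Suppose that for all $p,q\in K$ and $|\alpha|\le n$, the coefficient of $\xi^\alpha$ in $J_p(q-p+\xi)-J_q(\xi)$ has norm at most $C|q-p|^{n+\eb-|\alpha|}$. Then there is a map in $C_b^{n,\eb}(\R^N,E)$ whose Taylor polynomial of degree $n$ at each $p\in K$ is $J_p$.
\end{theorem}

\section{Preliminaries II: Spectral gaps and the equation of variations}\label{s3}

Let $F$ be as in Theorem \ref{ThA} and let $S(t)$ be the solution semigroup of \eqref{eq}. By the Gronwall inequality, the derivatives of $S(t)$ of orders $1,\dots,n$ are bounded and the last one is $\eb$-H\"older, uniformly on bounded time intervals.

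Let $X_\theta$ be the space of continuous $v:(-\infty,0]\to H$ with $e^{\theta t}v\in L^2\cap L^\infty$. These spaces increase with $\theta$, and the exponents add under products. For $N$ satisfying \eqref{gap}, put $\Delta_N:=(\lambda_N+L,\lambda_{N+1}-L)$. The following facts are standard, see \cite{Z14} or \cite[Theorem 3.2, Proposition 3.7, Corollary 3.8]{KZ}.

\begin{proposition}\label{Plin}
Let $N$ satisfy \eqref{gap} and let $\theta\in\Delta_N$.

1) For every continuous $u(t)$, every $h\in X_\theta$ and every $p\in H_N$, the problem
\begin{equation}\label{var}
\Dt v+Av-F'(u(t))v=h,\quad t\le0,\qquad\bP_Nv(0)=p,
\end{equation}
has a unique solution in $X_\theta$, and $\|v\|_{X_\theta}\le C(\|h\|_{X_\theta}+\|p\|)$ with $C$ independent of $u$.

2) The IM $\M_N$ consists of the values $u=u(0)$ of the solutions $u(\cdot)\in X_\theta$ of \eqref{eq}. Two such solutions satisfy $\|u(\cdot)-v(\cdot)\|_{X_\theta}\le C\|\bP_N(u-v)\|$. Moreover, $M_N\in C_b^{1,\eb'}$ for some $\eb'\in(0,\eb]$, and $T_u\M_N$ consists of the values $v(0)$ of the solutions $v\in X_\theta$ of \eqref{var} with $h=0$.
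\end{proposition}

In particular the IMs are nested. We also need the contraction transversal to them.

\begin{lemma}\label{Ltrans}
Under the same assumptions, for $u\in\M_N$, $\xi\in H$ and $T\ge1$,
\[
\dist\big(S(T)'(u)\xi,\ T_{S(T)u}\M_N\big)\le Ce^{-\theta T}\|\xi\|,
\]
where $C$ does not depend on $u$ and $T$.
\end{lemma}

\begin{proof}
Consider the trajectory in $\M_N$ which passes through $u$ at time $-T$. Let $v$ solve the homogeneous equation of variations along it on $[-T,0]$ with $v(-T)=\xi$. Let $\varphi$ be a translate of a fixed cut-off function, vanishing for $t\le-T$ and equal to $1$ for $t\ge1-T$. Then $\varphi v$ solves the equation in \eqref{var} with $h=\varphi'v$, and $\|h\|_{X_\theta}\le Ce^{-\theta T}\|\xi\|$. Let $\tilde v$ solve \eqref{var} with the same $h$ and with $p=0$. Then $v(0)-\tilde v(0)\in T_{S(T)u}\M_N$ and $\|\tilde v(0)\|\le Ce^{-\theta T}\|\xi\|$.
\end{proof}

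\section{Main result}\label{s4}

In this section and the next we assume the hypotheses of Theorem \ref{ThA} and write $\M:=\M_{N_0}$ and $N:=N_n$. For $u\in\M$, the trajectory in $\M$ with $u(0)=u$ is denoted by $u(t)$. All constants are independent of the points of $\M$.

For $k=0,\dots,n$, let $\theta_k$ exceed $\lambda_{N_k}+L$ by the same small amount. By \eqref{gap} and \eqref{chain} we can arrange that
\begin{equation}\label{theta}
\theta_0\in\Delta_{N_0},\qquad[\theta_k,\Theta_k+\eb\theta_0]\subset\Delta_{N_k},\quad k=1,\dots,n.
\end{equation}
We use the notation of \S\ref{s2} with these data. By Lemma \ref{Lpark}(2),
\begin{equation}\label{ingap}
\sigma(\alpha)\in\Delta_{N_{\kappa(\alpha)}}\quad\text{if }1\le\kappa(\alpha)\le n.
\end{equation}

\begin{definition}
A family of $\A_k$-jets $U(t)$, $t\le0$, is a \emph{tempered solution at $u\in\M$} if $\Dt U+AU=F(U)$ coefficientwise, $U_0(t)=u(t)$, and $U_\alpha\in X_{\sigma(\alpha)}$ for $\alpha\ne0$.
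\end{definition}

\begin{proof}[Proof of Theorem \ref{ThA}]
\emph{Step 1: a tempered solution.} For $\alpha\ne0$, the equation for the coefficient $U_\alpha$ is
\begin{equation}\label{rec}
\Dt U_\alpha+AU_\alpha-F'(u(t))U_\alpha=\sum_{j\ge2}\frac1{j!}\sum_{\substack{\beta_1+\dots+\beta_j=\alpha\\ \beta_1,\dots,\beta_j\ne0}}F^{(j)}(u(t))[U_{\beta_1},\dots,U_{\beta_j}].
\end{equation}
If $U_\beta\in X_{\sigma(\beta)}$ for $0<|\beta|<|\alpha|$, then the right-hand side lies in $X_{\sigma(\alpha)}$, by Lemma \ref{Lpark}(1). Hence \eqref{ingap}, Proposition \ref{Plin} and induction on $|\alpha|$ give a unique tempered solution $W^u(t)$ over $\A_n$ such that
\[
\bP_{N_{\kappa(\alpha)}}W^u_\alpha(0)=\begin{cases}e_i,&z^\alpha=z_i,\\0,&|\alpha|\ge2.\end{cases}
\]
It satisfies
\begin{equation}\label{Wbound}
\|W^u_\alpha(t)\|\le Ce^{-\sigma(\alpha)t},\qquad t\le0,\quad\alpha\ne0.
\end{equation}

\emph{Step 2: polynomial charts.} For $\xi\in H$ put $\xi^\alpha:=\prod_{i\le N}(\xi,e_i)^{\alpha_i}$ and
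\[
\Phi_u(\xi):=u+\xi+R_u(\xi),\qquad R_u(\xi):=\sum_{1\le\kappa(\alpha)\le n}\xi^\alpha\,\bQ_{N_{\kappa(\alpha)}}W^u_\alpha(0).
\]
Identifying $z$ with $\sum z_ie_i$, we have $\Phi_u(z)=W^u(0)$. The monomial $\xi^\alpha$ depends only on $\bP_{N_{\kappa(\alpha)}}\xi$. Therefore $\bP_{N_1}R_u=0$, $\bP_{N_{k+1}}R_u(\xi)$ depends only on $\bP_{N_k}\xi$, and $R_u(\xi)$ depends only on $\bP_N\xi$. So the equation $\xi+R_u(\xi)=\zeta$ can be solved successively for $\bP_{N_1}\xi,\dots,\bP_{N_n}\xi,\xi$. It follows that $\zeta\mapsto\Phi_u^{-1}(u+\zeta)$ is a polynomial map of $H$ without constant term, with uniformly bounded degree and coefficients. Furthermore, for $k=1,\dots,n$,
\begin{equation}\label{triang}
\bP_{N_k}\Phi_u(\xi)=\bP_{N_k}\Phi_u(\bP_{N_k}\xi),\qquad\Phi_u'(0)H_{N_k}=T_u\M_{N_k}.
\end{equation}
For the second identity, note that for $i\le N_k$ the coefficient of $z_i$ in $W^u$ lies in $X_{\theta_k}$ and solves the homogeneous equation of variations, and compare dimensions.

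\emph{Step 3: the Whitney polynomials.} Let $\mathcal Q$ be the space of polynomials on $H_N$ spanned by the $\xi^\alpha$ with $\kappa(\alpha)\le n$. By Lemma \ref{Lpark}(1), its elements have degree at most $n$ and it is invariant under translations. Put $p_u:=\bP_N(W^u(0)-u)$ and define
\[
\mathcal E_u:\mathcal Q\to\A_n,\qquad\mathcal E_uJ:=J(p_u).
\]
The $i$th component of $p_u$ is $z_i$ plus a combination of the $z_{i'}$ with $i'<i$ and of monomials of degree at least two. So $\mathcal E_u\xi^\alpha-z^\alpha$ contains only monomials of higher degree and monomials of the same degree with a smaller value of $\sum_ii\alpha_i$. Thus the matrix of $\mathcal E_u$ in the monomial bases is unipotent, uniformly bounded, and does not lower the degree. The inverse matrix has the same properties. We let both matrices act on vector-valued coefficients too. Then
\begin{equation}\label{Einv}
\sum_\alpha\|J_\alpha\|\delta^{|\alpha|}\le C\sum_\alpha\|(\mathcal E_uJ)_\alpha\|\delta^{|\alpha|},\qquad J\in H\otimes\mathcal Q,\quad0<\delta\le1.
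\end{equation}
Define $J_u\in\bQ_NH\otimes\mathcal Q$ by
\begin{equation}\label{Jdef}
J_u(p_u)=\bQ_NW^u(0)\quad\text{over }\A_n.
\end{equation}
Its coefficients are uniformly bounded. The terms of degree $0$ and $1$ in \eqref{Jdef}, together with \eqref{triang}, give
\begin{equation}\label{onejet}
J_u(0)=M_N(\bP_Nu),\qquad J_u'(0)=M_N'(\bP_Nu).
\end{equation}

\emph{Step 4: the extension.} In \S\ref{s5} we prove that for $u,v\in\M$ with $0<\delta:=\|u-v\|\le1$, the polynomial $D(\xi):=J_u(\bP_N(v-u)+\xi)-J_v(\xi)$ satisfies
\begin{equation}\label{compat}
\sum_\alpha\|D_\alpha\|\delta^{|\alpha|}\le C\delta^{n+\eb}.
\end{equation}
For $\delta>1$ this follows from the boundedness of the coefficients. Since $\M$ is a Lipschitz graph over $H_{N_0}$, the set $K:=\bP_N\M$ is closed and $\delta$ is comparable to $\|\bP_N(u-v)\|$. Theorem \ref{ThW} gives $\widehat M\in C_b^{n,\eb}(H_N,\bQ_NH)$ with the Taylor polynomial $J_u$ at each point $\bP_Nu\in K$.

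Closeness to $M_N$ is obtained by gluing, as in \cite{KZ}. Let $r\in(0,1)$. By \eqref{onejet}, in the $3r$-neighbourhood of $K$ the difference $\widehat M-M_N$ is $O(r^{1+\eb'})$ and its derivative is $O(r^{\eb'})$. If $M^r$ is the mollification of $M_N$ at scale $r$ with an even kernel, then $M^r-M_N$ obeys the same bounds everywhere. Take a smooth $\chi$ which equals $1$ near $K$, vanishes outside that neighbourhood and satisfies $\|\chi^{(j)}\|\le C_jr^{-j}$. Then $\widetilde M:=\chi\widehat M+(1-\chi)M^r$ belongs to $C_b^{n,\eb}$, its graph contains $\M$, and $\|\widetilde M-M_N\|_{C^1_b}\le Cr^{\eb'}$. Taking $r$ small proves the theorem, subject to \eqref{compat}.
\end{proof}

\section{Verifying the compatibility conditions}\label{s5}

We first show that every tempered solution is a reparametrization of $W^u$. This will put the dynamics in a normal form.

\begin{lemma}\label{Lrigid}
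Let $1\le k\le n$ and let $U$ be a tempered solution at $u\in\M$ over $\A_k$. Then $\bQ_{N_k}\Phi_u^{-1}(U(0))=0$.
\end{lemma}

\begin{proof}
We use induction on $k$. Write $\phi:=\bP_{N_k}\Phi_u^{-1}(U(0))=\sum_{i\le N}\phi_ie_i$. Every monomial in $\phi_i$ has $\kappa\ge\ell(i)$. Indeed, for $\ell(i)>k$ we have $\phi_i=0$. For $\ell(i)=1$ the claim holds because $\phi$ has no constant term. In the other cases it is the induction hypothesis for the truncation of $U$ to $\A_{\ell(i)-1}$.

By Lemma \ref{Lpark}(3), the substitution $z_i\mapsto\phi_i$ defines a homomorphism $\A_n\to\A_k$. It takes $W^u$ to a solution $\widetilde U(t)=\sum W^u_\alpha(t)\phi^\alpha$. By the same lemma, $\widetilde U_\beta$ is a combination of the $W^u_\alpha$ with $\sigma(\alpha)\le\sigma(\beta)$, so $\widetilde U$ is tempered. We have $\widetilde U(0)=\Phi_u(\phi)$, and $\bP_{N_k}\widetilde U(0)=\bP_{N_k}U(0)$ by \eqref{triang}.

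For $\alpha\ne0$, both $U_\alpha$ and $\widetilde U_\alpha$ lie in $X_{\Theta_k}$, and $\Theta_k\in\Delta_{N_k}$. Uniqueness in Proposition \ref{Plin}, applied to \eqref{rec} by induction on $|\alpha|$, gives $U=\widetilde U$. Hence $\Phi_u^{-1}(U(0))=\phi$.
\end{proof}

For $T\ge1$ and $u\in\M$, put $G_u:=\Phi_{S(T)u}^{-1}\circ S(T)\circ\Phi_u$. These maps fix $0$ and, for fixed $T$, are uniformly bounded in $C^{n,\eb}$ on bounded sets. They have two further properties for each $k=1,\dots,n$.
\begin{itemize}
\item[(G1)] The Taylor polynomial of $\bQ_{N_k}G_u|_{H_N}$ at $0$ contains no monomials with $\kappa(\alpha)\le k$.
\item[(G2)] For $\theta\in\Delta_{N_k}$ we have $\|\bQ_{N_k}G_u'(0)\|\le C_0e^{-\theta T}$, with $C_0$ independent of $T$.
\end{itemize}
Indeed, the solution $t\mapsto S(T)(W^u(t))$ equals $W^u(t+T)$ for $t\le-T$, so it is tempered at $S(T)u$. Lemma \ref{Lrigid} for its truncation to $\A_k$ is (G1). Property (G2) follows from Lemma \ref{Ltrans}, because by \eqref{triang} the uniformly bounded operator $\bQ_{N_k}\Phi_{S(T)u}'(0)^{-1}$ vanishes on $T_{S(T)u}\M_{N_k}$.

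Now fix $u,v\in\M$ with $0<\delta=\|u-v\|\le1$. For $t\le0$ put
\[
\rho(t):=\delta e^{-\theta_0t},\qquad Z(t):=\Phi_{u(t)}^{-1}(W^v(t)).
\]
Then $Z(t+T)=G_{u(t)}(Z(t))$ for $t\le-T$. We measure jets by the seminorms
\[
\|Z\|_{k,t}:=\sum_{\kappa(\alpha)\le k}\|Z_\alpha\|\,\rho(t)^{|\alpha|}e^{\sigma(\alpha)t}.
\]
Since $t\le0$, Lemma \ref{Lpark}(1) shows that they are submultiplicative. By Lemma \ref{Lpark}(2),
\begin{equation}\label{shift}
\|Z\|_{k,t+T}\le e^{(\Theta_k-k\theta_0)T}\|Z\|_{k,t}.
\end{equation}
By Proposition \ref{Plin}, $\|v(t)-u(t)\|\le C\rho(t)$. With \eqref{Wbound} this gives $\|W^v(t)-u(t)\|_{n,t}\le C\rho(t)$ if $\rho(t)\le1$. By Step 2 of \S\ref{s4}, it follows that
\begin{equation}\label{Zsmall}
\|Z(t)\|_{n,t}\le C\rho(t)\quad\text{if }\rho(t)\le1.
\end{equation}

\begin{lemma}\label{Lkey}
Let $1\le k\le n$, $t\le0$ and $\rho(t)\le1$. If $\kappa(\alpha)>k$ and $z^\alpha$ involves only $z_1,\dots,z_{N_k}$, then
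\begin{equation}\label{key1}
\|Z(t)^\alpha\|_{k,t}\le C_\alpha\rho(t)^{k+\eb}.
\end{equation}
Moreover,
\begin{equation}\label{key2}
\|\bQ_{N_k}Z(t)\|_{k,t}\le C\rho(t)^{k+\eb}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that \eqref{key2} is known for all $j$ with $1\le j<k$. We abbreviate $Z=Z(t)$ and $\rho=\rho(t)$.

If $|\alpha|>k$, then \eqref{key1} follows from \eqref{Zsmall}. Otherwise take $j$ from Lemma \ref{Lpark}(5). Since there are at most $k$ factors, all of level at most $k$, we have $1\le j<k$. Choose $k-j+1$ factors $(Z,e_i)$ with $i>N_j$. Split each of them into the part formed by the monomials with $\kappa\le j$ and the part lying in $I_j$. Both parts are $O(\rho)$ in $\|\cdot\|_{k,t}$, and the first is $O(\rho^{j+\eb})$ by the induction hypothesis. The product of the second parts lies in $I_k$, by Lemma \ref{Lpark}(4). Every other term of the expanded product is $O(\rho^{j+\eb}\rho^{k-j})$. The remaining factors of $Z^\alpha$ are bounded, so \eqref{key1} follows.

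To prove \eqref{key2}, write $\bP=\bP_{N_k}$, $\bQ=\bQ_{N_k}$ and $G=G_{u(t)}$, and let $\bar G$ be the Taylor polynomial of $G$ of degree $k$ at $0$. Then
\begin{multline*}
\bQ G(Z)=\bQ(G-\bar G)(Z)+\bQ\bar G(\bP Z)\\
+\bQ\big(\bar G(Z)-\bar G(\bP Z)-G'(0)\bQ Z\big)+\bQ G'(0)\bQ Z.
\end{multline*}
We estimate the four terms in $\|\cdot\|_{k,t}$. For $j\le k$ we have $\|(G-\bar G)^{(j)}(Z_0)\|\le C_T\|Z_0\|^{k+\eb-j}$, so the first term is at most $C_T\rho^{k+\eb}$, by \eqref{weil} and \eqref{Zsmall}. The second has the same bound, by (G1) and \eqref{key1}. The third is a sum of multilinear expressions in $\bP Z$ and $\bQ Z$, each of degree at least two and containing $\bQ Z$. It is therefore at most $C_T\rho\|\bQ Z\|_{k,t}$. For the fourth we use (G2) with some $\theta>\Theta_k+\eb\theta_0$, which \eqref{theta} allows.

Put $d(t):=\rho(t)^{-k-\eb}\|\bQ Z(t)\|_{k,t}$. These estimates, \eqref{shift} and the identity $\rho(t)=e^{\theta_0T}\rho(t+T)$ give
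\[
d(t+T)\le e^{(\Theta_k+\eb\theta_0)T}\Big(\big(C_0e^{-\theta T}+C_T\rho(t)\big)d(t)+C_T\Big)
\]
for $t\le-T$ with $\rho(t)\le1$. Fix first $T$ large and then $\rho_*\in(0,1]$ small. We obtain $d(t)\le\frac12d(t-T)+C$ whenever $t\le0$ and $\rho(t)\le\rho_*e^{-\theta_0T}$. If instead $\rho_*e^{-\theta_0T}<\rho(t)\le1$, then $d(t)\le C$ by \eqref{Zsmall}. Finitely many backward steps lead from the first case to the second. Hence $d(t)$ is bounded independently of $t$, $u$ and $v$.
\end{proof}

We can now prove \eqref{compat}. Consider the polynomial map
\[
\Pi_u(\xi):=\bQ_N\Phi_u(\xi)-J_u\big(\bP_N(\Phi_u(\xi)-u)\big),\qquad\xi\in H.
\]
Since $R_u$ depends only on $\bP_N\xi$, we have $\Pi_u(\xi)=\bQ_N\xi+\Pi_u(\bP_N\xi)$. By \eqref{Jdef}, $\Pi_u(z)=0$ over $\A_n$. Thus
\[
\Pi_u(\xi)=\bQ_N\xi+\sum_{\kappa(\alpha)>n}c_\alpha(u)\xi^\alpha,
\]
with uniformly bounded degree and coefficients. Lemma \ref{Lkey} with $k=n$ and $t=0$ gives $\|\Pi_u(Z(0))\|_{n,0}\le C\delta^{n+\eb}$. On the other hand, $D\in H\otimes\mathcal Q$ because $\mathcal Q$ is translation invariant, and
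\[
\mathcal E_vD=J_u\big(\bP_N(W^v(0)-u)\big)-\bQ_NW^v(0)=-\Pi_u(Z(0)).
\]
Now \eqref{Einv} gives \eqref{compat}, and Theorem \ref{ThA} is proved.

\section{Sharpness of the spectral gap conditions}\label{s6}

\subsection{Functions vanishing on an orbit}
Let $Y$ be a Hilbert space with an orthonormal basis $\{e_i\}$ and let $B\subset Y$ be an open ball centred at $0$. Let $g_0,\dots,g_{j_*}:B\to B$ be smooth maps with injective derivatives. Assume that $g_0$ is linear and $g_0e_i=d_ie_i$, with pairwise different $d_i\in(0,1)$. Let $\Sigma$ be the set of images of $0$ under all compositions of the $g_j$.

For $k\ge0$, let $\mathcal V_k$ be the set of germs at $0$ of real $C^{k,\eb}$-functions which vanish on $\Sigma$. For $k\ge1$, put
\[
\Gamma_k:=\{i:\ \partial_i\Psi(0)=0\text{ for all }\Psi\in\mathcal V_k\}.
\]
We call a multi-index $\gamma$ \emph{$k$-null} if $|\gamma|\le k$ and $\partial^\alpha\Psi(0)=0$ for all $\alpha\le\gamma$ and all $\Psi\in\mathcal V_k$. The $m$th unit multi-index is denoted by $\one_m$.

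\begin{lemma}\label{Lnull}
Let $k\ge1$, and suppose that near $0$ the set $\Sigma$ lies in a $C^{k,\eb}$-submanifold of $Y$ of dimension $D<\infty$. Then $\#\Gamma_k\le D$. Moreover, let $\gamma$ be $(k-1)$-null, let $m\in\Gamma_k$, and suppose that $d^\alpha\ne d_i$ for all $i$ and all $\alpha\le\gamma+\one_m$ with $|\alpha|\ge2$. Then $\gamma+\one_m$ is $k$-null.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be such a submanifold of the least dimension and let $E:=T_0\mathcal N$. For $\Psi\in\mathcal V_k$ we have $\Psi'(0)|_E=0$, since otherwise $\mathcal N\cap\{\Psi=0\}$ would be a smaller one. The local equations of $\mathcal N$ belong to $\mathcal V_k$, so $E=\bigcap_{\Psi\in\mathcal V_k}\ker\Psi'(0)$. This space is $g_0$-invariant, and hence $E=\spann\{e_i:i\in\Gamma_k\}$. This proves the first claim. Near $0$, the manifold $\mathcal N$ is the graph of a map $\psi:E\to E^\perp$ with $\psi(0)=0$ and $\psi'(0)=0$. Let $P$ be the orthoprojector onto $E$.

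Let $\Psi\in\mathcal V_k$ and let $y=g(0)\in\Sigma$ be close to $0$, where $g$ is a composition of the $g_j$. Then $\Psi\circ g\in\mathcal V_k$, so $\Psi'(y)$ vanishes on $g'(0)E$. Applied to the equations of $\mathcal N$, this gives $g'(0)E\subset T_y\mathcal N$. As $g'(0)$ is injective, the two spaces are equal. Thus $\Psi'(y)$ vanishes on the whole of $T_y\mathcal N$.

Consequently the function $\widetilde\Psi(p):=\Psi(p+\psi(p))$, $p\in E$, is such that both $\widetilde\Psi\circ P$ and $(\partial_m\widetilde\Psi)\circ P$ belong to $\mathcal V_{k-1}$. The multi-index $\gamma$ is supported in $\Gamma_k$, because $\mathcal V_k\subset\mathcal V_{k-1}$. Since it is $(k-1)$-null,
\begin{equation}\label{tilde}
\partial^\alpha\widetilde\Psi(0)=0\quad\text{for all }\alpha\le\gamma+\one_m.
\end{equation}
Apply this to $\Psi(y)=(g_0y-\psi(g_0Py),e_i)$ with $i\notin\Gamma_k$. Here $\widetilde\Psi(p)=d_i\psi_i(p)-\psi_i(g_0p)$, so $(d_i-d^\alpha)\partial^\alpha\psi_i(0)=0$. Hence $\partial^\alpha\psi(0)=0$ for all $\alpha\le\gamma+\one_m$. For these $\alpha$ and any $\Psi\in\mathcal V_k$, the chain rule now gives $\partial^\alpha\Psi(0)=\partial^\alpha\widetilde\Psi(0)$, which vanishes by \eqref{tilde}.
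\end{proof}

\subsection{Links and regimes}
From now on we assume the hypotheses of Theorem \ref{ThB}. As $L\ge\lambda_4$, we have $N_0\ge4$. Put $Y:=\bQ_3H$ and fix $L<L_*<L_1<L_2<L'$ with $L_1<2L$. For $m\ge N_0$ let
\[
\beta_m:=\one_m+\sum_{j\ge1:\ N_j\le m}\one_{N_j},
\]
so that $|\beta_m|=k$ when $N_{k-1}\le m<N_k$. The \emph{links} are the pairs $(\beta_m,m+1)$ with $m\ge N_0$ and the pairs $(\one_{N_0},i)$ with $4\le i<N_0$. A link $(\beta,i)$ will correspond to a term $y^\beta e_i$ of the nonlinearity.

We divide the links into finitely many groups. Each link $(\one_{N_0},i)$ with $i<N_0$ forms its own group. The links $(\beta_m,m+1)$ with $|\beta_m|=1$ are grouped by the parity of $m$, and those with $|\beta_m|\ge2$ form one more group. If $m'<m$, then $\beta_m$ exceeds $\beta_{m'}$ in the $m$th entry, and $\beta_{m'}$ exceeds $\beta_m$ in the $m'$th entry. So any two different links $(\beta,i)$ and $(\beta',i')$ of one group satisfy
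\begin{equation}\label{anti}
\beta'\not\le\beta,\qquad\beta'\ne\one_i.
\end{equation}

A \emph{regime} is a sequence $\mu=(\mu_i)_{i\ge4}$ with $|\mu_i-\lambda_i|\le L_*$ for all $i$ and $\mu_i\ge\lambda_i$ for $i\le N_0$. Fix a regime $\mu^0$ which is strictly increasing and linearly independent over $\mathbb Q$. For instance, add to $\lambda_i$ a generic increasing sequence in $(0,L_*)$. The next lemma is where the minimality of $N_1,N_2,\dots$ is used.

\begin{lemma}\label{Lreg}
There is a finite family of regimes, containing $\mu^0$, such that for every link $(\beta,i)$ one of them satisfies
\begin{equation}\label{res}
\mu_i<\beta\cdot\mu+\eb\mu_{N_0}.
\end{equation}
\end{lemma}

\begin{proof}
The regime $\mu^0$ serves the links with $i<N_0$. Consider a link $(\beta_m,m+1)$ with $|\beta_m|=k$. Since $m<N_k$, inequality \eqref{chain} fails with $m$ in place of $N_k$. So, if $\mu_i=\lambda_i+L_*$ for $i=N_0$ and on the support of $\beta_m$, then
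\[
\beta_m\cdot\mu+\eb\mu_{N_0}\ge\lambda_{m+1}-L+k(L_*-L).
\]
Fix $k_0$ with $k_0(L_*-L)\ge L+L_*$. For $k>k_0$, the regime $\mu_i=\lambda_i+L_*$, $i\ge4$, satisfies \eqref{res}. For $k\le k_0$, let $\bar N$ be the largest finite number among $N_0,\dots,N_{k_0}$. Take $\mu_i=\lambda_i-L_*$ if $i>\min\{m,\bar N\}$ and $i-m$ is odd, and $\mu_i=\lambda_i+L_*$ otherwise. This regime satisfies \eqref{res}, and there are only finitely many regimes of this form.
\end{proof}

\subsection{The nonlinearity}
Enumerate the regimes of Lemma \ref{Lreg} and the groups of links together by $j=0,\dots,j_*$, starting with $\mu^0$.

\begin{proposition}\label{Preal}
There are $F\in C_b^\infty(H,H)$ with $\Lip F\le L'$, numbers $\tau,c>0$, a point $u_*\in H_2$, an open ball $B\subset Y$ centred at $0$, and smooth maps $g_j:B\to B$ with injective derivatives and $g_j(0)=jce_{N_0}$, such that the following holds.

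1) If $j$ is the number of a regime $\mu$, then $g_j$ is affine, its linear part is $e_i\mapsto e^{-\tau\mu_i}e_i$, and its fixed point lies in $B$.

2) If $j$ is the number of a group and $(\beta,i)$ belongs to this group, then there are $c_1,c_2>0$ such that every $C^{|\beta|}$-function $\Xi$ satisfies
\[
\partial^\beta(\Xi\circ g_j)(0)=c_1\partial^\beta\Xi(g_j(0))+c_2\partial_i\Xi(g_j(0)).
\]

3) The attractor $\mathcal A$ contains $u_*+\Sigma$, a neighbourhood of $u_*$ in $H_2$, and points $u_*+se_3$ with arbitrarily small $s\ne0$.

4) For $y\in\Sigma$ we have $(F(u_*+y),e_3)=(b,y)$, where $b\in Y$ has no zero coordinates.
\end{proposition}

\begin{proof}
In any Hilbert space, let $\pi_r(w):=\varphi(\|w\|)w/\|w\|$, where $\varphi$ is smooth, $\varphi(t)=t$ for $t\le r$, $0\le\varphi'\le1$, and $\varphi'=0$ for $t\ge2r$. This map belongs to $C_b^\infty$, is $1$-Lipschitz, is bounded by $2r$ and is the identity on the ball of radius $r$.

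\emph{Step 1: vector fields on $Y$.} To a regime and to a group we assign, respectively, the fields
\[
f_j(y):=q\sum_{i\ge4}(\lambda_i-\mu_i)y_ie_i,\qquad f_j(y):=\sum_{(\beta,i)}a_{\beta,i}\,y^\beta e_i,
\]
the second sum being over the group. The number $q\in(1,L_1/L_*)$ is fixed later. The numbers $a_{\beta,i}>0$ are so small that on the unit ball all derivatives of the second field are bounded and its Lipschitz constant is at most $\lambda_1$. On that ball all the fields satisfy
\begin{equation}\label{fj}
f_j(0)=0,\qquad\Lip f_j\le L_1,\qquad(f_j(y),y)\le(Ay,y).
\end{equation}
For the last inequality, note that $\lambda_i>2L>L_1$ when $i>N_0$.

\emph{Step 2: a path from $e_3$ to $e_{N_0}$.} There is a smooth path $p:[0,T_2]\to\spann\{e_3,\dots,e_{N_0}\}\setminus\{0\}$ with
\[
p(0)=e^{-2\lambda_3}e_3,\qquad p(T_2)=c_0e_{N_0},\quad c_0>0,\qquad\|p'+Ap\|\le L_1\|p\|,
\]
and $p'+Ap=0$ near the endpoints. Indeed, in the plane of $e_i$ and $e_{i+1}$ consider the equation $p'+Ap=\varkappa(t)\mathcal Rp$, where $\mathcal R$ is the rotation by $\pi/2$. The polar angle $\phi$ of $p$ satisfies
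\[
\phi'=\varkappa-\tfrac12(\lambda_{i+1}-\lambda_i)\sin2\phi.
\]
Let $\phi(t)$ grow slowly from $0$ to $\pi/2$, being constant near the ends, and define $\varkappa$ by this formula. For $i<N_0$ we have $\lambda_{i+1}-\lambda_i\le2L$, so $|\varkappa|\le L_1$. Do this for $i=3,\dots,N_0-1$ in turn.

\emph{Step 3: a time-periodic equation.} We define an equation $\Dt w+Aw=f(t,w)$ for $w=se_3+y\in\bQ_2H$. The period consists of four consecutive stages of lengths $2$, $T_1$, $T_2$, $T_3$, and $\tau$ is their sum. Stage 0 is the interval $[-1,1]$. In the other stages $t$ is counted from the beginning of the stage.

Take $\zeta\in C_0^\infty(-1,1)$ with $\zeta(0)=0$ and $\zeta'(0)=1$, and $b\in Y\cap D(A)$ with no zero coordinates. For $l=1,3$ take $\vartheta_l\in C_0^\infty(0,T_l)$ with $0\le\vartheta_l\le1$ and $\int\vartheta_l=T_l-1$, and put
\[
a(t):=\exp\Big(-\lambda_3-\lambda_3\int_0^t(1-\vartheta_1)\Big)\in[e^{-2\lambda_3},1].
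\]
Let $\chi_j\in C_0^\infty(\R,[0,1])$ have disjoint supports, with $\chi_j=1$ on $[j-\frac14,j+\frac14]$. Let $\chi\in C_b^\infty(\R)$ equal $j$ near each $j=0,\dots,j_*$, with $|\chi'|\le L_2/L_1$. For $\rho\in(0,\frac14)$, set
\[
f(t,w):=\begin{cases}
\big((\zeta'+\lambda_3\zeta)(b,y)-\zeta\,(Ab,y)\big)e_3&\text{in stage 0},\\
\vartheta_1\big(\lambda_3se_3+\sum_j\chi_j(s/a)f_j(\pi_\rho y)\big)&\text{in stage 1},\\
\chi\big((w,p)/\|p\|^2\big)(p'+Ap)&\text{in stage 2},\\
L_1\vartheta_3\,se_3&\text{in stage 3}.
\end{cases}
\]
This function vanishes near the junctions of the stages. It is smooth, its derivatives are bounded on bounded sets, and $f(t,0)=0$. In stage 1 its Lipschitz constant in $w$ is at most $L_1+C\rho$, with $C$ independent of $T_1$ and $q$. So for small $b$ and $\rho$ it is at most $L_2$ at all times.

Let $B:=\{y\in Y:\|y\|<\rho\}$. We follow the solution with $w(0)=s_0e_3+y_0$, where $|s_0-j|<\rho$ and $y_0\in B$. In stage 0, the function $w-\zeta(t)(b,y)e_3$ solves the homogeneous linear equation, so the solution maps over $[-1,0]$ and over $[0,1]$ both equal $e^{-A}$. In stage 1 we have $s=a(t)s_0$. By \eqref{fj}, $y$ stays in $B$ and solves
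\begin{equation}\label{stage1}
\Dt y+Ay=\vartheta_1(t)f_j(y).
\end{equation}
Let $h_j$ be the solution map of \eqref{stage1} over $[0,T_1]$. At the beginning of stage 2 we have $\|w-jp\|<2\rho$. If $\rho$ is small, depending only on $p$ and $\chi$, then $\chi$ equals $j$ throughout this stage and $w-jp$ solves the homogeneous linear equation. Stage 3 expands $s$. Altogether, the period map is
\begin{equation}\label{period}
(s_0,y_0)\mapsto\big(\Lambda(s_0-j),\ g_j(y_0)\big),
\end{equation}
where $\Lambda=\exp\big(L_1(T_3-1)-\lambda_3(3+T_2+T_3)\big)$ and
\[
g_j(y)=e^{-(T_2+T_3+1)A}h_j(e^{-A}y)+jce_{N_0},\qquad c=c_0e^{-\lambda_{N_0}(T_3+1)}.
\]
With $\rho$ fixed, choose $T_3$ so large that $\Lambda>1+j_*/\rho$, $e^{-\lambda_4T_3}\le\frac12$ and $j_*c<\rho/2$. Then $g_j(B)\subset B$. Next choose $T_1$ so large that $q:=\tau/(T_1-1)<L_1/L_*$ and $\omega:=2\pi/\tau\le L_2-\lambda_2$.

The derivatives of the $g_j$ are injective by backward uniqueness for linear parabolic equations with a bounded perturbation, see \cite{T97}. Property 1) follows from the choice of $q$; the norm of the fixed point is at most $2j_*c<\rho$.

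For property 2), expand the solution of \eqref{stage1} in powers of its initial value $\xi$, discarding all monomials which do not divide $\xi^\beta$. We claim that the result is $e^{-At}\xi+\varphi(t)\xi^\beta e_i$, where
\[
\varphi'+\lambda_i\varphi=a_{\beta,i}\vartheta_1(t)e^{-(\beta\cdot\lambda)t},\qquad\varphi(0)=0.
\]
Indeed, when this expression is inserted in \eqref{stage1}, the other links of the group produce only discarded monomials, by \eqref{anti}. So, up to such monomials, $g_j(y)=g_j(0)+e^{-\tau A}y+c'y^\beta e_i$ with $c'>0$. This gives 2).

\emph{Step 4: bounded solutions.} Let $(j_l)_{l\in\mathbb Z}$ be a sequence in $\{0,\dots,j_*\}$ with finitely many non-zero terms. Put $s_l:=\sum_{r\ge0}\Lambda^{-r}j_{l+r}$, and define $y_l$ by $y_{l+1}=g_{j_l}(y_l)$ and $y_l=0$ for large negative $l$. Then $|s_l-j_l|<\rho$, and $(s_l,y_l)$ is an orbit of \eqref{period}. The corresponding complete solutions $w(t)$ all stay in one ball, of radius $R_0$ say. Their values at $t=0$ include all points of $\Sigma$ (take $j_l=0$ for $l\ge0$) and the points $\Lambda^{-r}e_3$, $r\ge0$ (take $j_r=1$ and all other terms zero).

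\emph{Step 5: the autonomous equation.} Write $u=x+w$ with $x\in H_2$, and let $\mathcal R$ now be the rotation of $H_2$ by $\pi/2$. Take $\chi_*\in C_0^\infty((\frac12,2),[0,1])$ with $\chi_*(1)=1$ and put
\[
F(u):=(A+\omega\mathcal R)\pi_{2R}(x)+\chi_*(\|x\|/R)\,f\big(\omega^{-1}\arg x,\ \pi_{R_0}w\big).
\]
Then $F\in C_b^\infty(H,H)$. The diagonal blocks of $F'$ have norms at most $L_2$, and the only off-diagonal block is $O(1/R)$. So $\Lip F\le L'$ for large $R$. The disc $\{\|x\|\le2R,\ w=0\}$ is filled with periodic orbits. The functions $Re^{\omega t\mathcal R}e_1+w(t)$, with $w$ from Step 4, are complete bounded solutions of \eqref{eq}. This gives 3) with $u_*=Re_1$, and 4) follows from the formula for stage 0.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{ThB}]
Take $F$ from Proposition \ref{Preal}. We first show that
\begin{equation}\label{link}
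\text{if $(\beta,i)$ is a link, $|\beta|=k$ and $\beta$ is $k$-null, then $i\in\Gamma_k$.}
\end{equation}
Let $g$ be the map of the group of this link, and $\bar g$ the map of a regime $\mu$ satisfying \eqref{res}. Let $\Psi\in\mathcal V_k$. For large $l$ the function $\Xi:=\Psi\circ g_0^l$ belongs to $C_b^{k,\eb}(B)$ and vanishes on $\Sigma$. The points $y_r:=\bar g^r(g(0))$ and $y_r':=\bar g^r(0)$ lie on the $e_{N_0}$-axis and converge to the fixed point $y_\infty$ of $\bar g$, and $\|y_r-y_r'\|\le Ce^{-r\tau\mu_{N_0}}$.

Since $\Xi\circ\bar g^r\in\mathcal V_k$, we have $\partial^\beta\Xi(y_r')=0$. Hence $|\partial^\beta\Xi(y_r)|\le Ce^{-r\tau\eb\mu_{N_0}}$, which for $\eb=0$ is just boundedness. Since also $\Xi\circ\bar g^r\circ g\in\mathcal V_k$, Proposition \ref{Preal}(2) gives
\[
c_1e^{-r\tau\beta\cdot\mu}\,\partial^\beta\Xi(y_r)+c_2e^{-r\tau\mu_i}\,\partial_i\Xi(y_r)=0.
\]
Thus $|\partial_i\Xi(y_r)|\le Ce^{r\tau(\mu_i-\beta\cdot\mu-\eb\mu_{N_0})}$, which tends to zero by \eqref{res}. So $\partial_i\Psi(g_0^ly_\infty)=0$. Letting $l\to\infty$ proves \eqref{link}.

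Now let $\mathcal N\supset\mathcal A$ be a $C^{n,\eb}$-submanifold of dimension $D<\infty$. By Proposition \ref{Preal}(3), $T_{u_*}\mathcal N\supset H_3$. Hence near $0$ the set $(\mathcal N-u_*)\cap Y$ is a $C^{n,\eb}$-submanifold of dimension $D-3$ containing $\Sigma$. So Lemma \ref{Lnull} applies for all $k\le n$. Its non-resonance condition holds because $\mu^0$ is independent over $\mathbb Q$.

Put $\gamma_k:=\one_{N_1}+\dots+\one_{N_k}$. We show by induction on $k=1,\dots,n$ that
\[
N_k<\infty,\qquad\{4,\dots,N_k\}\subset\Gamma_k,\qquad\gamma_k\text{ is $k$-null}.
\]
The multi-index $\gamma_0=0$ is $0$-null. The points $g_0^lg_1(0)\in\Sigma$ are non-zero, lie on the $e_{N_0}$-axis and tend to $0$. So $N_0\in\Gamma_1$, and \eqref{link} gives $\{4,\dots,N_0\}\subset\Gamma_1$. As the sets $\Gamma_k$ increase, at step $k$ we know that $\gamma_{k-1}$ is $(k-1)$-null and $\{4,\dots,N_{k-1}\}\subset\Gamma_k$.

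Suppose that $m\in\Gamma_k$ and $N_{k-1}\le m<N_k$. Then $\beta_m=\gamma_{k-1}+\one_m$ is $k$-null by Lemma \ref{Lnull}, and so $m+1\in\Gamma_k$ by \eqref{link}. Since $\Gamma_k$ is finite, it follows that $N_k<\infty$ and $\{4,\dots,N_k\}\subset\Gamma_k$. Lemma \ref{Lnull} with $m=N_k$ shows that $\gamma_k$ is $k$-null, which completes the induction. Finally, $D-3\ge\#\Gamma_n\ge N_n-3$, and part 1) is proved.

If \eqref{unb} holds, then Theorem \ref{ThA}, with $L'$ in place of $L$ and with H\"older exponent $1$, provides a finite-dimensional $\mathcal N$. So $N_n\in\Gamma_n$. Given a field $V$ as in part 2), put $\Psi(y):=(b,y)-(V(u_*+\bP_Ny),e_3)$. By Proposition \ref{Preal}(4), $\Psi\in\mathcal V_n$. But $\partial_{N_n}\Psi(0)=(b,e_{N_n})\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For $\eb>0$ the upper bound is Theorem \ref{ThA}. If $N_n(L,0)<\infty$, then $N_n(L,\eb)=N_n(L,0)$ for small $\eb>0$, because the inequalities \eqref{chain} are strict. This covers $\eb=0$. For the lower bound, apply Theorem \ref{ThB} with $(L'',L)$ in place of $(L,L')$, where $\lambda_4\le L''<L$, and recall that $\mathcal A\subset\M_{N_0}$. The same examples give the last two assertions. Indeed, $N_n\to\infty$ in all cases, all $N_n$ are finite if \eqref{unb} holds, and $N_n=\infty$ for large $n$ if it fails.
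\end{proof}

\section{Examples and concluding remarks}\label{s7}

\begin{example}\label{Ex1}
Let $\lambda_m=am^2$. Then $\lambda_{N+1}-\lambda_N=a(2N+1)$, so $N_k$ differs by at most $1$ from the right-hand side of \eqref{chain} divided by $2a$. Therefore
\[
N_{k+1}=\tfrac12N_k^2+N_k+O(1).
\]
The numbers $x_k:=\log(N_k/2)$ tend to infinity and satisfy $x_{k+1}=2x_k+O(1/N_k)$. Hence $x_n=2^n\log K+o(1)$ for some $K=K(L/a,\eb)>1$, that is,
\[
N_n\sim2K^{2^n}.
\]
The least indices $N_k'$ allowed by \eqref{old} satisfy $N_k'\ge N_k(L,0)$ and $N'_{k+1}\ge\frac k2(N_k')^2-1$. So the ratio $N_n'/N_n(L,0)$ is itself doubly exponential.
\end{example}

Doubly exponential growth also occurs with a pointwise nonlinearity.

\begin{theorem}\label{ThC}
Let $\nu=131/2$. There is $f\in C_0^\infty(\R^5,\R^5)$ such that, for every $n\ge2$, each $C^n$-submanifold of $H^1(0,\pi)^5$ containing the global attractor of
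\begin{equation}\label{RDS}
\Dt u=\partial_x^2u-\nu u+f(u),\qquad\partial_xu\big|_{x=0,\pi}=0,
\end{equation}
has dimension at least $2^{2^n}$.
\end{theorem}

\begin{proof}
Let $Y:=H^1(0,\pi)$ and $A:=\nu-\partial_x^2$, with the normalized eigenvectors $e_m$ proportional to $\cos mx$ and the eigenvalues $\mu_m=m^2+\nu$, $m\ge0$. We use a simpler version of the construction of Proposition \ref{Preal}. For $w=(s,y)$ consider the $\tau$-periodic system
\[
\Dt w+Aw=\begin{cases}
\big(0,\ \vartheta_1(t)\chi(e^{\nu t}s)e^{\cos x}y^2\big),&t\in[0,1],\\
\chi\big(w\cdot p/|p|^2\big)(p'+\nu p),&t\in[1,2],\\
\big(\vartheta_3(t)s,\ 0\big),&t\in[2,\tau],
\end{cases}
\]
where all operations are pointwise in $x$. Here $\vartheta_1\in C_0^\infty(0,1)$ is non-negative and non-zero, $\vartheta_3\in C_0^\infty(2,\tau)$, and the smooth function $\chi$ equals $j$ near $j=0,1$. The smooth path $p:[1,2]\to\R^2\setminus\{0\}$ equals $e^{-\nu t}(1,0)$ near $t=1$ and $e^{-\nu t}(0,1)$ near $t=2$.

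Let $\rho$ be small and $B:=\{\|y\|_Y<\rho\}$, and recall that $Y\subset C[0,\pi]$. If $y_0\in B$ and $s_0$ is a constant with $|s_0-j|<\rho$, $j\in\{0,1\}$, then $\chi=j$ along the solution and $s$ remains independent of $x$. The period map has the form \eqref{period}, with $\Lambda=\exp(\int\vartheta_3-\nu\tau)$ and
\[
g_0=e^{-\tau A},\qquad g_1(y)=e^{-(\tau-1)A}h(y)+e^{-\nu\tau},
\]
where $h$ is the time-one map of $\Dt y+Ay=\vartheta_1e^{\cos x}y^2$. Take $\tau$ so large that $g_j(B)\subset B$, and then $\vartheta_3$ such that $\Lambda>1+1/\rho$. The derivatives of the $g_j$ are injective, and $g_1'(0)=g_0$. All cosine coefficients of $e^{\cos x}\cos mx\cos m'x$ are positive. By the Duhamel formula, so are all coordinates of $g_1''(0)[e_m,e_{m'}]$.

The function $v=(\cos\omega t,\sin\omega t,\cos x)$, where $\omega=2\pi/\tau$, solves a system $\Dt v+Av=\mathcal Bv$ with a constant matrix $\mathcal B$. Adjoin this system, and in the equation for $w$ replace $t$ by $\omega^{-1}\arg(v_1,v_2)$ and $\cos x$ by $v_3$. The complete solutions built as in Step 4 of Proposition \ref{Preal} take values in a compact subset of $\R^5\setminus\{v_1=v_2=0\}$. Cutting off the nonlinearity outside a small neighbourhood of this subset gives a system \eqref{RDS}. Its attractor contains $u_*+\Sigma$, where $u_*=(1,0,\cos x,0,0)$ and $Y$ is identified with the last component.

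Suppose that the attractor lies in a $C^n$-submanifold of dimension $D<\infty$. Take a $C^n$-submanifold of the least dimension which contains $u_*+\Sigma$ near $u_*$. By minimality, its tangent space at $u_*$ is annihilated by every linear functional vanishing on $Y$, so it lies in $Y$. Projecting to $Y$, we see that Lemma \ref{Lnull} applies with $\eb=0$ for all $k\le n$, and $\#\Gamma_n\le D$.

The points $y_r:=g_0^rg_1(0)$ are non-zero constants tending to $0$, so $0\in\Gamma_1$. Let $m_k+1$ be the least index not in $\Gamma_k$. Let $2\le k\le n$, $m:=m_k$ and $m':=m_{k-1}$. Since $\nu\notin\mathbb Z$, no $\mu_i$ equals $\mu_m+\mu_{m'}$, and so $\one_m+\one_{m'}$ is $k$-null by Lemma \ref{Lnull}. Choose $\Psi\in\mathcal V_k$ with $\partial_{m+1}\Psi(0)\ne0$ and put $\xi:=g_1''(0)[e_m,e_{m'}]$. For large $r$ we have $\Psi\circ g_0^r\circ g_1\in\mathcal V_k$. The first and second derivatives of this function at $0$ give
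\[
\partial_i\Psi(y_r)=0\ \text{ for }i\le m,\qquad\Psi'(y_r)g_0^r\xi=O\big(e^{-r\tau(\mu_m+\mu_{m'})}\big).
\]
By the first relation,
\[
e^{r\tau\mu_{m+1}}\Psi'(y_r)g_0^r\xi\to(\xi,e_{m+1})\,\partial_{m+1}\Psi(0)\ne0.
\]
Comparing with the second, we get $\mu_{m+1}\ge\mu_m+\mu_{m'}$, that is,
\[
2m_k+1\ge m_{k-1}^2+\nu.
\]
Hence $m_2/2\ge16$ and $m_k/2\ge(m_{k-1}/2)^2$. So $D\ge m_n\ge2^{2^n}$.
\end{proof}

After the usual cut-off outside an absorbing ball, Theorem \ref{ThA} applies to \eqref{RDS} and gives, as in Example \ref{Ex1}, an upper bound $C^{2^n}$. So for this system the logarithm of the least dimension is comparable to $2^n$.

\begin{remark}
Some lower bound on $L$ is needed in Theorem \ref{ThB}, since the attractor is a point when $\Lip F<\lambda_1$. We have not tried to optimize the threshold $\lambda_4$, which provides room for a horseshoe. Both of our examples depend on such recurrent dynamics. The scalar equation of \cite[Example 6.1]{KZ} is a gradient system and has no horseshoes, and we do not determine the least dimension of its $C^n$-extensions. By Corollary \ref{Cor}, a substantially better bound for it would have to use more than the spectrum of $A$ and the Lipschitz constant of $F$.
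\end{remark}

\end{document}
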